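\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the LDP for multi-scale SPDEs]
{A Short Proof of the Large Deviation Principle for Multi-Scale Fully Local Monotone SPDEs}
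\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Hong, Liu and Yang for slow-fast stochastic evolution equations with a fully local monotone slow drift and multiplicative noise in both components. The slow drift is handled by one deterministic lemma, which compares two energy identities. The fast component is handled by coupling it with a process frozen at a single deterministic point. The proof needs no pseudo-monotone operators, no time discretization and no moment estimates for the coupled system, and it applies to probabilistically weak solutions.

\bigskip
\noindent\textbf{Keywords}: SPDE, multi-scale, large deviation principle, local monotonicity, averaging, change of measure
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many stochastic models contain variables that evolve on widely separated time scales. The prototype is
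\[
dX_t=b(X_t,Y_{t/\delta})\,dt+\sqrt\eps\,dW_t,
\]
with $Y$ an ergodic Markov process. When $\delta$ and $\eps$ are small, $X$ follows the flow of the averaged drift, and it leaves that flow only with exponentially small probability. A large deviation principle (LDP) identifies the exponent. We consider the infinite-dimensional coupled system
\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
dX^\eps_t&=[A_1(X^\eps_t)+f(X^\eps_t,Y^\eps_t)]\,dt+\sqrt\eps\,B_1(X^\eps_t)\,dW^1_t, & X^\eps_0&=x,\\
dY^\eps_t&=\frac1\delta A_2(X^\eps_t,Y^\eps_t)\,dt+\frac1{\sqrt\delta}B_2(X^\eps_t,Y^\eps_t)\,dW^2_t, & Y^\eps_0&=y,
\end{aligned}\right.
\end{equation}
where $W^1,W^2$ are independent cylindrical Wiener processes and $\delta=\delta(\eps)$ satisfies $\delta/\eps\to0$.

The small noise theory goes back to Freidlin and Wentzell \cite{FW}, and finite-dimensional systems with two time scales were treated by Liptser \cite{Lip} and Puhalskii \cite{Pu}, among others. In infinite dimensions, Wang, Roberts and Duan \cite{WRD} and Hu, Salins and Spiliopoulos \cite{HSS} studied reaction-diffusion systems, and Sun et al.\ \cite{SWXY} studied the Burgers equation. Hong, Li and Liu \cite{HLL} obtained the LDP for locally monotone slow drifts when the fast noise is additive.

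A larger class of drifts is described by the fully local monotonicity condition
\[
\la A_1(u)-A_1(v),u-v\ra\le(C+\rho(u)+\eta(v))|u-v|^2
\]
of Liu \cite{Liu}. R\"ockner, Shang and Zhang \cite{RSZ} proved well-posedness under this condition for multiplicative noise, and LDPs with one time scale followed in \cite{KM,PSZZ}. Hong, Liu and Yang \cite{HLY} then proved the LDP for \eqref{eq:sys} with such a drift and with multiplicative fast noise. Theirs is the only proof we know in this generality. It verifies the criterion of Budhiraja and Dupuis \cite{BD} by means of pseudo-monotone operators, higher moments, time increment estimates, Khasminskii's discretization \cite{Kh} and Skorokhod's representation theorem.

The purpose of this paper is to prove the same theorem without these tools. There are three points.
\begin{enumerate}[(i)]
\item A bounded sequence of paths that nearly satisfy the slow equation and its energy identity has a \emph{uniformly} convergent subsequence (Lemma \ref{lem:closure}). This can be shown before the limit of the drift is known. Once the convergence is uniform, the classical Minty trick identifies that limit. The same lemma serves for the skeleton equation and for the stochastic system.
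\item The fast component is compared with one process, frozen for all time at a deterministic point $z$ (Lemma \ref{lem:av}). It follows that any weak limit $F$ of $f(X,Y)$ satisfies $|F_t-\bar f(z)|\le C|X_t-z|$, where $\bar f$ is the averaged drift. After the limit has been taken, we may put $z=X_t$.
\item All estimates are needed only in probability, and one supermartingale provides the a priori bounds. We then choose one good sample point for each value of $\eps$, after which the passage to the limit is deterministic (Proposition \ref{prop:select}).
\end{enumerate}

Several ingredients are borrowed. Besides Minty's trick \cite{Mi}, point (i) uses the energy method for turning weak into strong convergence (see Ball \cite{Ball}). Coupling with a frozen fast process is Khasminskii's idea, and \eqref{eq:fast} below is the basic inequality used in \cite{HLY} for a piecewise frozen process. The supermartingale argument is of the kind used for stochastic Gronwall lemmas \cite{Sch}. Deriving large deviation bounds from tilted and conditioned measures is the entropy method \cite{DE,Ma}, and Lemma \ref{lem:drift} is F\"ollmer's drift \cite{Fo} with L\'eonard's proof \cite{Le}. Apart from textbook facts, we quote two results: It\^o's formula for the square of the norm \cite{GS}, and the well-posedness of the frozen fast equation \cite{LR}.

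Section 2 contains the change of measure, the hypotheses and the theorem. Section 3 gives two estimates for the controlled system, and Section 4 proves the theorem. Section 5 discusses examples. Elementary facts on the frozen and skeleton equations are proved in Section 6.

We write $|\cdot|$ for all Hilbert and Hilbert--Schmidt norms, and $\la\cdot,\cdot\ra$ for inner products and dual pairings. For a Hilbert-valued function on $[0,T]$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are its $L^2$ and supremum norms. We abbreviate $L^p(0,T;E)$ to $L^p(E)$ and set $p'=p/(p-1)$. Constants $C$ may vary between occurrences.

\section{Large deviation principle}

\subsection{Change of measure}

\begin{definition}
Random elements $X^\eps$ of a Polish space satisfy the LDP with good rate function $I$ if the sets $\{I\le M\}$, $M<\infty$, are compact, and
\[
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in K)\le-\inf_KI,\qquad
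\liminf_{\eps\to0}\eps\log\PP(X^\eps\in O)\ge-\inf_OI
\]
for all closed sets $K$ and open sets $O$.
\end{definition}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$, defined on a stochastic basis $(\Omega,\mathscr F,(\mathscr F_t),\PP)$. Filtrations are right-continuous, and are completed whenever the measure is changed. Conditioning on an event adds to $W$ a drift of controlled energy.

\begin{lemma}\label{lem:drift}
Let $\PP(E)=p>0$ and $\QQ=\PP(\,\cdot\,|E)$. There is a predictable $U$-valued process $\psi$ with $\EE_\QQ\|\psi\|_2^2\le2\log(1/p)$ such that $\widetilde W=W-\int_0^\cdot\psi\,dt$ is a cylindrical Wiener process under $\QQ$. Every stochastic integral defined under $\PP$ satisfies $\int G\,dW=\int G\,d\widetilde W+\int G\psi\,dt$, $\QQ$-a.s.
\end{lemma}

\begin{proof}
Let $h$ be a finite sum of processes $Z1_{(s,t]}e$, where $e\in U$ and $Z$ is bounded and $\mathscr F_s$-measurable. Put $\ell(h)=\EE_\QQ\int_0^T\la h,dW\ra$. By Jensen's inequality and $\QQ\le\PP/p$,
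\[
\ell(h)-\tfrac12\EE_\QQ\|h\|_2^2\le\log\EE_\QQ\exp\Big(\int_0^T\la h,dW\ra-\tfrac12\|h\|_2^2\Big)\le\log(1/p).
\]
Replacing $h$ by $\lambda h$ and optimizing over $\lambda\in\RR$ gives $\ell(h)^2\le2\log(1/p)\,\EE_\QQ\|h\|_2^2$. By the Riesz theorem, $\ell(h)=\EE_\QQ\int_0^T\la h,\psi\ra\,dt$ for a predictable $\psi$ with the stated bound. This identity says that the coordinates of $\widetilde W$ are continuous $\QQ$-martingales. Quadratic covariations and stochastic integrals are limits in probability of elementary sums, and such limits are preserved because $\QQ\ll\PP$. L\'evy's characterization therefore shows that $\widetilde W$ is a Wiener process, and the last assertion follows from the case of elementary $G$.
\end{proof}

\subsection{Hypotheses and main results}

For $i=1,2$, let $U_i,H_i$ be separable Hilbert spaces, and let $V_i\subset H_i\subset V_i^*$ be a Gelfand triple with $V_i$ reflexive. Put $U=U_1\times U_2$, with projections $\pi_i:U\to U_i$, and $W=(W^1,W^2)$. Fix $T>0$, $x\in H_1$ and $y\in H_2$. The coefficients are measurable maps
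\begin{gather*}
A_1:V_1\to V_1^*,\qquad f:H_1\times H_2\to H_1,\qquad B_1:V_1\to L_2(U_1,H_1),\\
A_2:H_1\times V_2\to V_2^*,\qquad B_2:H_1\times V_2\to L_2(U_2,H_2),
\end{gather*}
where $L_2$ denotes Hilbert--Schmidt operators. The assumptions are those of \cite{HLY}.

\begin{hypothesis}[Slow component]\label{hyp1}
The embedding $V_1\subset H_1$ is compact. There are $\alpha_1>1$, $\beta_1\ge0$ and $\eta_1,C>0$ such that, for $u,v,w\in V_1$:
\begin{enumerate}
\item[(A1)] $\lambda\mapsto\la A_1(u+\lambda v),w\ra$ is continuous on $\RR$.
\item[(A2)] $\la A_1(u)-A_1(v),u-v\ra\le(C+\rho(u)+\eta(v))|u-v|^2$, where $\rho,\eta\ge0$ are measurable and $\rho(u)+\eta(u)\le C(1+\|u\|_{V_1}^{\alpha_1})(1+|u|^{\beta_1})$.
\item[(A3)] $2\la A_1(u),u\ra+|B_1(u)|^2\le-\eta_1\|u\|_{V_1}^{\alpha_1}+C(1+|u|^2)$.
\item[(A4)] $\|A_1(u)\|_{V_1^*}^{\alpha_1'}\le C(1+\|u\|_{V_1}^{\alpha_1})(1+|u|^{\beta_1})$.
\item[(A5)] $f$ is Lipschitz, and $|B_1(u)-B_1(v)|\le C|u-v|$.
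\end{enumerate}
\end{hypothesis}

By (A5), $B_1$ extends to a Lipschitz map on $H_1$.

\begin{hypothesis}[Fast component]\label{hyp2}
The embedding $V_2\subset H_2$ is compact. There are $\alpha_2>1$, $\beta_2\ge0$ and $\eta_2,\kappa,C>0$ such that, for $u,u_1,u_2\in H_1$ and $v,v_1,v_2,w\in V_2$:
\begin{enumerate}
\item[(H1)] $\lambda\mapsto\la A_2(u_1+\lambda u_2,v_1+\lambda v_2),w\ra$ is continuous on $\RR$.
\item[(H2)] $B_2$ is Lipschitz for the norm of $H_1\times H_2$, and
\begin{multline*}
2\la A_2(u_1,v_1)-A_2(u_2,v_2),v_1-v_2\ra+|B_2(u_1,v_1)-B_2(u_2,v_2)|^2\\
\le-\kappa|v_1-v_2|^2+C|u_1-u_2|^2.
\end{multline*}
\item[(H3)] $2\la A_2(u,v),v\ra\le C|v|^2-\eta_2\|v\|_{V_2}^{\alpha_2}+C(1+|u|^2)$.
\item[(H4)] $\|A_2(u,v)\|_{V_2^*}^{\alpha_2'}\le C(1+\|v\|_{V_2}^{\alpha_2})(1+|v|^{\beta_2})+C|u|^2$ and $|B_2(u,v)|\le C(1+|u|)$.
\end{enumerate}
\end{hypothesis}

A \emph{solution} of \eqref{eq:sys} is a continuous adapted $H_1\times H_2$-valued process, on some stochastic basis carrying $W$, whose paths lie in $L^{\alpha_1}(V_1)\times L^{\alpha_2}(V_2)$ and which satisfies \eqref{eq:sys} in integrated form. We use It\^o's formula in the following form. It is the result of \cite[Theorem 2.1]{GS} for the two spaces $V$ and $H$, with exponents $\alpha$ and $2$.

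\begin{lemma}\label{lem:ito}
Let $V\subset H\subset V^*$ be one of the above triples, $\alpha>1$ and $v_0\in H$. Let $v,a,g,G$ be progressively measurable, with paths a.s.\ in $L^\alpha(V)\cap L^2(H)$, $L^{\alpha'}(V^*)$, $L^2(H)$ and $L^2(L_2(U,H))$, respectively. Suppose that $v_t=v_0+\int_0^t(a+g)\,ds+\int_0^tG\,dW$ for a.e.\ $(t,\omega)$. Then the right-hand side is a continuous $H$-valued version of $v$, and this version satisfies
\[
d|v|^2=\big(2\la a+g,v\ra+|G|^2\big)\,dt+2\la v,G\,dW\ra .
\]
\end{lemma}

For deterministic functions and $G=0$ we call this the \emph{energy identity}.

For $z\in H_1$, let $\mu^z$ be the invariant probability measure of the frozen equation \eqref{eq:frozen}, and set $\bar f(z)=\int f(z,v)\,\mu^z(dv)$. By Lemma \ref{lem:frozen}, $\bar f$ is well defined and Lipschitz. Let $\cX=C([0,T];H_1)\cap L^{\alpha_1}(V_1)$. Given $\phi\in L^2(U)$, the \emph{skeleton equation} for $u\in\cX$ is
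\begin{equation}\label{eq:skel}
u_t=x+\int_0^t\big[A_1(u_s)+\bar f(u_s)+B_1(u_s)\pi_1\phi_s\big]\,ds,\qquad t\in[0,T].
\end{equation}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp1} and \ref{hyp2}, and let $\delta(\eps)/\eps\to0$ as $\eps\to0$. For each $\eps>0$, let $(X^\eps,Y^\eps)$ be a solution of \eqref{eq:sys}. Then \eqref{eq:skel} has a unique solution $\bar X^\phi$ for every $\phi\in L^2(U)$, and $\{X^\eps\}$ satisfies the LDP on $C([0,T];H_1)$ with the good rate function
\[
I(u)=\inf\Big\{\frac12\int_0^T|\phi_t|^2\,dt:\ \phi\in L^2(U),\ u=\bar X^\phi\Big\},\qquad\inf\emptyset=\infty .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{HLY}, with two misprints in the arXiv text corrected. First, the controls in the rate function are measured in $U$, and not in the auxiliary space containing the paths of $W$. Second, the left-hand side of (H2) is printed there with $u_1$ in place of $u_2$, whereas the proofs there use the form above. The printed form cannot be meant: on $\RR$ it admits $A_1=B_1=B_2=0$, $f(u,v)=v$ and $A_2(u,v)=\sqrt{|u|}-v$, for which the skeleton equation $\dot u=\sqrt{|u|}$ is not uniquely solvable.
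\end{remark}

\begin{remark}\label{rem:less}
The theorem is stated in \cite{HLY} for the unique strong solution of \eqref{eq:sys}. Our proof applies to any given solutions, so it uses no well-posedness result for the coupled system. It also does not use the compactness of $V_2\subset H_2$ or the Lipschitz continuity of $B_2$.
\end{remark}

\section{Stochastic controlled equations}\label{sec:control}

Suppose that after a change of measure $W-\eps^{-1/2}\int_0^\cdot\phi\,dt$ is a Wiener process, and call this process $W$ again. Then \eqref{eq:sys} becomes
\begin{equation}\label{eq:ctrl}
\left\{\begin{aligned}
dX&=[A_1(X)+g]\,dt+\sqrt\eps\,B_1(X)\,dW^1,\qquad g:=f(X,Y)+B_1(X)\pi_1\phi,\\
dY&=\frac1\delta A_2(X,Y)\,dt+\frac1{\sqrt{\eps\delta}}B_2(X,Y)\pi_2\phi\,dt+\frac1{\sqrt\delta}B_2(X,Y)\,dW^2,
\end{aligned}\right.
\end{equation}
with $(X_0,Y_0)=(x,y)$. We work in the following setting.

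\medskip
\noindent\textbf{(S)} For each $n$, $(X^n,Y^n)$ solves \eqref{eq:ctrl} with parameters $\eps_n,\delta_n$ and a predictable control $\phi^n$, on a stochastic basis with probability $\PP_n$. Moreover $\eps_n\to0$, $\delta_n/\eps_n\to0$ and $\sup_n\EE_n\|\phi^n\|_2^2<\infty$.
\medskip

In this section we omit the index $n$ and assume, as we may, that $\delta\le\eps\le1$. We write $O_P(1)$ for a sequence of random variables that is bounded in probability, and $o_P(1)$ for one that tends to zero in probability. Stopping and Doob's inequality give $\PP(\|\int G\,dW\|_\infty>a)\le b/a^2+\PP(\|G\|_2^2>b)$ for $a,b>0$. Hence
\begin{equation}\label{eq:mart}
\|G\|_2=o_P(1)\quad\Longrightarrow\quad\Big\|\int_0^\cdot G\,dW\Big\|_\infty=o_P(1).
\end{equation}

\subsection{Some energy estimates}

For a deterministic $z\in H_1$, let $\hat Y^z$ solve
\[
d\hat Y^z=\frac1\delta A_2(z,\hat Y^z)\,dt+\frac1{\sqrt\delta}B_2(z,\hat Y^z)\,dW^2,\qquad\hat Y^z_0=y.
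\]
This is the frozen equation \eqref{eq:frozen} run at speed $1/\delta$. By Lemma \ref{lem:frozen},
\begin{equation}\label{eq:erg}
\|\hat Y^z\|_2=O_P(1),\qquad\Big|\int_a^b\big[f(z,\hat Y^z_t)-\bar f(z)\big]\,dt\Big|=o_P(1)\quad(0\le a<b\le T).
\end{equation}
Put $D^z=Y-\hat Y^z$ and apply It\^o's formula to $\delta|D^z|^2$. By (H4), the control contributes
\[
2\sqrt{\delta/\eps}\,\la B_2(X,Y)\pi_2\phi,D^z\ra\le\frac\kappa2|D^z|^2+C\frac\delta\eps(1+|X|^2)|\phi|^2 .
\]
The other drift terms are bounded by (H2), and so
\begin{equation}\label{eq:fast}
\delta\,d|D^z|^2+\frac\kappa2|D^z|^2\,dt\le C|X-z|^2\,dt+C\frac\delta\eps(1+|X|^2)|\phi|^2\,dt+dN^z,
\end{equation}
where $C$ does not depend on $z$, and
\[
N^z_t=2\sqrt\delta\int_0^t\big\la D^z,[B_2(X,Y)-B_2(z,\hat Y^z)]\,dW^2\big\ra .
\]
Inequality \eqref{eq:fast} holds, outside one null set, after integration over any subinterval of $[0,T]$.

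For $u\in\cX$ and $g\in L^2(H_1)$, we measure the failure of the equation $\dot u=A_1(u)+g$, $u_0=x$, and of its energy identity by
\begin{equation}\label{eq:defect}
\begin{aligned}
m_t&=u_t-x-\int_0^t[A_1(u)+g]\,ds,\\
r_t&=|u_t|^2-|x|^2-2\int_0^t\la A_1(u)+g,u\ra\,ds .
\end{aligned}
\end{equation}
The \emph{defect} of $(u,g)$ is $\Delta(u,g)=\sup_t\|m_t\|_{V_1^*}+\sup_t|r_t|$.

\begin{lemma}\label{lem:energy}
Under \textup{(S)}, we have
\[
R:=\|X\|_\infty^2+\int_0^T\big(\|X\|_{V_1}^{\alpha_1}+|Y|^2+|\phi|^2\big)\,dt=O_P(1),\qquad\Delta(X,g)=o_P(1).
\]
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{equation}\label{eq:slow}
d|X|^2=\big(2\la A_1(X)+g,X\ra+\eps|B_1(X)|^2\big)\,dt+2\sqrt\eps\,\la X,B_1(X)\,dW^1\ra .
\end{equation}
Take $z=0$. Since $Y=\hat Y^0+D^0$, (A5) and Young's inequality give
\[
2\la g,X\ra\le\frac\kappa4|D^0|^2+C(1+|\hat Y^0|^2+|\phi|^2)(1+|X|^2).
\]
Add \eqref{eq:fast} to \eqref{eq:slow} and use (A3). For $\Phi=1+|X|^2+\delta|D^0|^2$ we obtain
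\[
d\Phi+\Psi\,dt\le\Phi\,d\Lambda+dM,
\]
where $M$ is a continuous local martingale, and
\[
\Psi=\eta_1\|X\|_{V_1}^{\alpha_1}+\frac\kappa4|D^0|^2,\qquad\Lambda_t=C\int_0^t(1+|\hat Y^0|^2+|\phi|^2)\,ds .
\]
Therefore
\[
e^{-\Lambda_t}\Phi_t+\int_0^te^{-\Lambda}\Psi\,ds\le L_t:=1+|x|^2+\int_0^te^{-\Lambda}\,dM .
\]
The local martingale $L$ is nonnegative, hence a supermartingale, and so $\PP(\|L\|_\infty>k)\le(1+|x|^2)/k$. Also $\Lambda_T=O_P(1)$, by (S) and \eqref{eq:erg}. Thus
\[
\|\Phi\|_\infty+\int_0^T\Psi\,dt\le2e^{\Lambda_T}\|L\|_\infty=O_P(1),
\]
and $R=O_P(1)$ follows.

By \eqref{eq:ctrl} and \eqref{eq:slow}, the functions \eqref{eq:defect} for the pair $(X,g)$ are
\[
m_t=\sqrt\eps\int_0^tB_1(X)\,dW^1,\qquad r_t=\eps\int_0^t|B_1(X)|^2\,ds+2\sqrt\eps\int_0^t\la X,B_1(X)\,dW^1\ra .
\]
Since $|B_1(X)|^2\le C(1+R)$, both are uniformly $o_P(1)$ by \eqref{eq:mart}.
\end{proof}

\subsection{An averaging estimate}

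\begin{lemma}\label{lem:av}
Under \textup{(S)}, there is a constant $C_*$ such that, for each fixed $z\in H_1$ and $0<a<b\le T$,
\begin{equation}\label{eq:av}
\Big|\frac1{b-a}\int_a^bf(X_t,Y_t)\,dt-\bar f(z)\Big|\le C_*\sup_{a\le t\le b}|X_t-z|+o_P(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $D=D^z$. By Lemma \ref{lem:energy} and \eqref{eq:erg}, $\|D\|_2=O_P(1)$. By (H4), the integrand of $N^z$ has squared $L^2$ norm at most $C\delta(1+R+|z|^2)\|D\|_2^2$. Hence $\|N^z\|_\infty=o_P(1)$, by \eqref{eq:mart}.

For large $n$ we have $\sqrt\delta<a$. On each path, choose a point $a'$ that minimizes $|D|$ over $[a-\sqrt\delta,a]$, so that $\delta|D_{a'}|^2\le\sqrt\delta\,\|D\|_2^2$. Integrating \eqref{eq:fast} over $[a',b]$ gives
\begin{align*}
\frac\kappa2\int_a^b|D|^2\,dt
&\le C\int_a^b|X-z|^2\,dt+\sqrt\delta\big(\|D\|_2^2+C\|X-z\|_\infty^2\big)\\
&\qquad+C\frac\delta\eps(1+R)R+2\|N^z\|_\infty\\
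&=C\int_a^b|X-z|^2\,dt+o_P(1).
\end{align*}
Now $|f(X,Y)-f(z,\hat Y^z)|\le C(|X-z|+|D|)$. The Cauchy--Schwarz inequality and \eqref{eq:erg} yield \eqref{eq:av}, with $C_*$ independent of $z,a,b$.
\end{proof}

\section{Proof of main results}

\subsection{Compactness}

The next lemma is deterministic. It is the only place where a limit is taken inside $A_1$.

\begin{lemma}\label{lem:closure}
Let $(u^n)$ be bounded in $\cX$, and let $F^n\wto F$ in $L^2(H_1)$ and $\phi^n\wto\phi$ in $L^2(U)$. Put $g^n=F^n+B_1(u^n)\pi_1\phi^n$, and suppose that $\Delta(u^n,g^n)\to0$. Then a subsequence of $(u^n)$ converges in $C([0,T];H_1)$ to some $u\in\cX$, and
\[
u_t=x+\int_0^t\big[A_1(u)+F+B_1(u)\pi_1\phi\big]\,ds .
\]
\end{lemma}

\begin{proof}
We drop the subscript $1$ from $A_1,V_1,H_1,\alpha_1$. Let $m^n,r^n$ be given by \eqref{eq:defect}.

\textbf{Step 1}: \emph{Weak limits.} By (A4) and (A5) we may pass to a subsequence along which
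\[
u^n\wto u\ \text{ in }L^\alpha(V),\qquad A(u^n)\wto a\ \text{ in }L^{\alpha'}(V^*),\qquad g^n\wto g\ \text{ in }L^2(H).
\]
The functions $u^n-m^n$ are equicontinuous in $V^*$ by H\"older's inequality, and $m^n\to0$ uniformly in $V^*$. Balls of $H$ are compact in $V^*$. By the Arzel\`a--Ascoli theorem we may thus assume that $u^n\to u$ in $C([0,T];V^*)$. Then $u$ is bounded in $H$, and $u_t=x+\int_0^t(a+g)\,ds$. By Lemma \ref{lem:ito}, $u\in\cX$ and
\begin{equation}\label{eq:limen}
|u_t|^2=|x|^2+2\int_0^t\la a+g,u\ra\,ds .
\end{equation}
The differences $w^n=u^n-u$ satisfy
\begin{equation}\label{eq:w}
\|w^n\|_2\to0,\qquad\sup_t|\la w^n_t,u_t\ra|\to0 .
\end{equation}
The first limit follows from $|w^n|^2\le\|w^n\|_{V^*}\|w^n\|_V$. For the second, note that $\sup_t|\la w^n_t,v\ra|\to0$ for each $v\in V$, that $\|w^n\|_\infty$ is bounded, and that the compact set $u([0,T])\subset H$ has arbitrarily fine finite nets in $V$.

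\textbf{Step 2}: \emph{Uniform convergence.} Write $|w^n|^2=|u^n|^2-|u|^2-2\la w^n,u\ra$, and insert the definition of $r^n$ and \eqref{eq:limen}. This gives
\begin{equation}\label{eq:key}
|w^n_t|^2=2\int_0^t\la A(u^n)-A(u),w^n\ra\,ds+e^n_t,
\end{equation}
where
\begin{multline*}
e^n_t=r^n_t-2\la w^n_t,u_t\ra+2\int_0^t\la g^n,w^n\ra\,ds\\
+2\int_0^t\big[\la A(u),w^n\ra+\la A(u^n)-a,u\ra+\la g^n-g,u\ra\big]\,ds .
\end{multline*}
The first three terms tend to zero uniformly in $t$, by hypothesis and \eqref{eq:w}. The last integral tends to zero for each $t$ by weak convergence. It is equicontinuous in $t$ by H\"older's inequality, since each pairing has one factor that does not depend on $n$. Hence $\|e^n\|_\infty\to0$. By (A2) and Gronwall's lemma,
\[
\|w^n\|_\infty^2\le\|e^n\|_\infty\exp\Big(2\int_0^T\big(C+\rho(u^n)+\eta(u)\big)\,dt\Big)\to0,
\]
because the exponent is bounded. In particular $B_1(u^n)\to B_1(u)$ uniformly, so $g=F+B_1(u)\pi_1\phi$. Returning to \eqref{eq:key}, we also find
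\begin{equation}\label{eq:pair}
\int_0^T\la A(u^n)-A(u),w^n\ra\,dt\to0 .
\end{equation}

\textbf{Step 3}: \emph{Minty's trick.} Let $h:[0,T]\to V$ be bounded and measurable. By (A2), there is a constant $C_h$ such that, for all $n$ and $0<\lambda\le1$,
\[
\int_0^T\la A(u^n)-A(u-\lambda h),w^n+\lambda h\ra\,dt\le C_h\|w^n+\lambda h\|_\infty^2 .
\]
Let $n\to\infty$, using \eqref{eq:pair} and $w^n\wto0$ in $L^\alpha(V)$, and divide by $\lambda$:
\[
\int_0^T\la a-A(u-\lambda h),h\ra\,dt\le C_h\lambda\|h\|_\infty^2 .
\]
As $\lambda\downarrow0$, (A1), (A4) and dominated convergence give $\int_0^T\la a-A(u),h\ra\,dt\le0$. Since $h$ is arbitrary, $a=A(u)$.
\end{proof}

\subsection{Convergence of controlled paths}

\begin{proposition}\label{prop:select}
Assume \textup{(S)}, and let $E_n$ be events with $\inf_n\PP_n(E_n)>0$. Along a subsequence there are sample points $\omega_n\in E_n$ such that
\[
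\phi^n(\omega_n)\wto\phi\ \text{ in }L^2(U),\qquad X^n(\omega_n)\to u\ \text{ in }C([0,T];H_1),
\]
where $u$ solves \eqref{eq:skel} with control $\phi$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: \emph{Choice of the points.} Enumerate the triples $(z,a,b)$ in which $z$ belongs to a countable dense subset of $H_1$ and $0<a<b<T$ are rational. Let $\theta_{n,k}\ge0$ be the $o_P(1)$ term in \eqref{eq:av} for the $k$th triple. By Lemma \ref{lem:energy}, $R_n=O_P(1)$ and
\[
\Theta_n:=\Delta(X^n,g^n)+\sum_{k\ge1}2^{-k}(\theta_{n,k}\wedge1)=o_P(1).
\]
Choose $\gamma_n\to0$ with $\PP_n(\Theta_n>\gamma_n)\to0$, and choose $R_*$ such that $\PP_n(R_n>R_*)\le\frac12\inf_j\PP_j(E_j)$ for all $n$. For large $n$, the event $E_n\cap\{R_n\le R_*,\ \Theta_n\le\gamma_n\}$ has positive probability. Take $\omega_n$ in this event, outside the null sets excluded above. From now on all processes are evaluated at $\omega_n$.

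\textbf{Step 2}: \emph{Identification of the limit.} Since $R_n\le R_*$, the sequence $(X^n)$ is bounded in $\cX$, and along a subsequence $\phi^n\wto\phi$ and $f(X^n,Y^n)\wto F$ in $L^2$. By Lemma \ref{lem:closure}, a further subsequence of $(X^n)$ converges uniformly to some $u\in\cX$, which satisfies \eqref{eq:skel} with $F$ in place of $\bar f(u)$. Passing to the limit in \eqref{eq:av}, we get
\[
\Big|\frac1{b-a}\int_a^bF_t\,dt-\bar f(z)\Big|\le C_*\sup_{a\le t\le b}|u_t-z|
\]
for all the enumerated triples. By continuity, this holds for all $z\in H_1$ and $0<a<b<T$. Take $z=u_a$ and let $b\downarrow a$. Lebesgue's differentiation theorem gives $F_a=\bar f(u_a)$ for almost every $a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1}: \emph{Skeleton equation and lower bound.} Fix $\phi\in L^2(U)$ and put
\[
\frac{d\QQ_\eps}{d\PP}=\exp\Big(\frac1{\sqrt\eps}\int_0^T\la\phi,dW\ra-\frac{\|\phi\|_2^2}{2\eps}\Big),\qquad\widetilde W=W-\frac1{\sqrt\eps}\int_0^\cdot\phi\,dt .
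\]
By Girsanov's theorem, under $\QQ_\eps$ the pair $(X^\eps,Y^\eps)$ solves \eqref{eq:ctrl} with noise $\widetilde W$ and control $\phi$. So (S) holds along every sequence $\eps_n\to0$. Proposition \ref{prop:select}, with $E_n$ the whole space, gives a solution $\bar X^\phi$ of \eqref{eq:skel}. It is unique by Lemma \ref{lem:skel}.

Let $O$ be an open set containing $\bar X^\phi$. Then $\QQ_\eps(X^\eps\notin O)\to0$. Indeed, otherwise Proposition \ref{prop:select} with $E_n=\{X^{\eps_n}\notin O\}$ would give a second solution of \eqref{eq:skel}, lying outside $O$. The event $\{\int_0^T\la\phi,d\widetilde W\ra\le0\}$ has $\QQ_\eps$-probability at least $1/2$, and on it $d\PP/d\QQ_\eps\ge e^{-\|\phi\|_2^2/(2\eps)}$. Therefore
\[
\PP(X^\eps\in O)\ge e^{-\|\phi\|_2^2/(2\eps)}\Big(\frac12-\QQ_\eps(X^\eps\notin O)\Big).
\]
Thus $\liminf_{\eps\to0}\eps\log\PP(X^\eps\in O)\ge-\frac12\|\phi\|_2^2$. Optimizing over all $\phi$ with $\bar X^\phi\in O$ gives the lower bound.

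\textbf{Step 2}: \emph{Upper bound.} Let $K$ be closed, and suppose that
\[
\limsup_{\eps\to0}\eps\log\PP(X^\eps\in K)>-M
\]
for some $0<M<\infty$. It suffices to show that $\inf_KI\le M$. Choose $\eps_n\to0$ with $\PP(X^{\eps_n}\in K)\ge e^{-M/\eps_n}$, and let $\QQ_n=\PP(\,\cdot\,|X^{\eps_n}\in K)$. Let $\psi^n$ be the drift given by Lemma \ref{lem:drift}, and put $\phi^n=\sqrt{\eps_n}\,\psi^n$. Under $\QQ_n$, the pair $(X^{\eps_n},Y^{\eps_n})$ solves \eqref{eq:ctrl} with control $\phi^n$, and $\frac12\EE_{\QQ_n}\|\phi^n\|_2^2\le M$. So (S) holds. For $M'>M$, Markov's inequality shows that
\[
E_n=\big\{X^{\eps_n}\in K,\ \tfrac12\|\phi^n\|_2^2\le M'\big\}
\]
has $\QQ_n$-probability at least $1-M/M'$. Proposition \ref{prop:select} and the weak lower semicontinuity of the norm give $\phi$ with $\bar X^\phi\in K$ and $\frac12\|\phi\|_2^2\le M'$. Hence $\inf_KI\le M'$, and we let $M'\downarrow M$.

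\textbf{Step 3}: \emph{Level sets.} Let $I(u^n)\le M$, and write $u^n=\bar X^{\phi^n}$ with $\frac12\|\phi^n\|_2^2\le M+1/n$. By Lemma \ref{lem:skel}, $(u^n)$ is bounded in $\cX$. Along a subsequence, $\phi^n\wto\phi$ and $F^n:=\bar f(u^n)\wto F$. The defects vanish by the energy identity, so Lemma \ref{lem:closure} gives a subsequence with $u^n\to u$ uniformly. Then $F=\bar f(u)$, whence $u=\bar X^\phi$ and $I(u)\le M$. So $\{I\le M\}$ is compact. \qed

\section{Application to examples}

Theorem \ref{thm:main} has the same applications as in \cite[Section 5]{HLY}, where the slow drift is of porous medium, Cahn--Hilliard, 2D liquid crystal or tamed 3D Navier--Stokes type. By Remark \ref{rem:less}, the fast equation may also be posed on an unbounded domain.

\begin{example}[Fast Allen--Cahn type equation on the line]
Let $V_2=H^1(\RR)$, $H_2=L^2(\RR)$ and
\[
A_2(u,v)=v''-cv-v^3+k(u,v).
\]
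Assume that $k:H_1\times H_2\to H_2$ and $B_2$ are Lipschitz, with constants $L_k$ and $L_B$ in the variable $v$, and that $|B_2(u,v)|\le C(1+|u|)$. If $2c>2L_k+L_B^2$, then (H2) follows from Young's inequality and the monotonicity of $v^3$. Conditions (H1) and (H3) are immediate, with $\alpha_2=2$. Condition (H4) holds with $\beta_2=4$, because $\|v^3\|_{V_2^*}\le C\|v\|_{L^\infty}|v|^2\le C\|v\|_{V_2}|v|^2$. Hence, for any slow equation satisfying Hypothesis \ref{hyp1}, every family of solutions of \eqref{eq:sys} with $\delta/\eps\to0$ satisfies the LDP.
\end{example}

\section{Appendix}

For $z\in H_1$ and $v\in H_2$, the frozen equation is
\begin{equation}\label{eq:frozen}
d\xi_t=A_2(z,\xi_t)\,dt+B_2(z,\xi_t)\,dW^2_t,\qquad\xi_0=v .
\end{equation}
By (H1)--(H4), its coefficients are hemicontinuous, monotone and coercive, $B_2(z,\cdot)$ is bounded, and $\|A_2(z,w)\|_{V_2^*}^{\alpha_2'}\le C_z(1+\|w\|_{V_2}^{\alpha_2})(1+|w|^{\beta_2})$. Under these conditions, \cite[Theorem 1.1]{LR} gives a unique solution $\xi^{z,v}$ on any stochastic basis. It is a Markov process, and $\EE\sup_{s\le t}|\xi^{z,v}_s|^2<\infty$ for all $t$.

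\begin{lemma}\label{lem:frozen}
Equation \eqref{eq:frozen} has a unique invariant probability measure $\mu^z$, which has a finite second moment, and $\bar f$ is Lipschitz. Moreover, for $0\le a<b$ and $\delta>0$,
\[
\sup_{t\ge0}\EE|\xi^{z,y}_t|^2\le C_{z,y},\qquad\EE\Big|\int_a^b\big[f(z,\xi^{z,y}_{t/\delta})-\bar f(z)\big]\,dt\Big|^2\le C_{z,y}(b-a)\delta .
\]
\end{lemma}

\begin{proof}
It\^o's formula and (H2) give
\begin{equation}\label{eq:contr}
\EE|\xi^{z,v}_t-\xi^{z',v'}_t|^2\le e^{-\kappa t}|v-v'|^2+C|z-z'|^2 .
\end{equation}
So for fixed $z$ the transition operators preserve the probability measures with finite second moment, and contract the Wasserstein distance $\mathcal W_2$ by the factor $e^{-\kappa t/2}$. This metric space is complete and the operators commute. They therefore have a common fixed point $\mu^z$, and
\[
\mathcal W_2\big(\mathrm{Law}(\xi^{z,v}_t),\mu^z\big)\le C_z(1+|v|)e^{-\kappa t/2}.
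\]
As this holds for every $v$, there is no other invariant probability measure. It also gives the bound on second moments, and
\begin{equation}\label{eq:mix}
\big|\EE f(z,\xi^{z,v}_t)-\bar f(z)\big|\le C_z(1+|v|)e^{-\kappa t/2}.
\end{equation}
Letting $t\to\infty$ in \eqref{eq:contr} and \eqref{eq:mix} shows that $\bar f$ is Lipschitz. Finally, let $\zeta_t=f(z,\xi^{z,y}_t)-\bar f(z)$. The Markov property, \eqref{eq:mix} and the moment bound give $|\EE\la\zeta_s,\zeta_t\ra|\le C_{z,y}e^{-\kappa|t-s|/2}$. Replace $s,t$ by $s/\delta,t/\delta$ and integrate over $[a,b]^2$ to get the last estimate.
\end{proof}

\begin{lemma}\label{lem:skel}
Equation \eqref{eq:skel} has at most one solution, and any solution satisfies
\[
\|u\|_\infty^2+\int_0^T\|u\|_{V_1}^{\alpha_1}\,dt\le C_{x,T}\,e^{C\|\phi\|_2^2}.
\]
\end{lemma}

\begin{proof}
Let $u,v$ be solutions. The energy identity, (A2), (A3), (A5) and the Lipschitz continuity of $\bar f$ give
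\begin{gather*}
\frac d{dt}|u|^2+\eta_1\|u\|_{V_1}^{\alpha_1}\le C(1+|\phi|^2)(1+|u|^2),\\
\frac d{dt}|u-v|^2\le C\big(1+\rho(u)+\eta(v)+|\phi|\big)|u-v|^2 .
\end{gather*}
The coefficients on the right are integrable on $[0,T]$, so Gronwall's lemma proves both assertions.
\end{proof}

\end{document}
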